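\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fix}{\mathrm{fix}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Point-transitive projective planes]{The finite projective planes admitting an insoluble point-transitive collineation group are Desarguesian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E15; 51A35; 20B25}

\begin{abstract}
A point-transitive collineation group of a finite non-Desarguesian projective plane is shown to be soluble, with cyclic Sylow $2$-subgroups. This eliminates the insoluble cases left open by Gill. The structure of such a group is described in terms of a group of odd order acting transitively on a subplane.
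\end{abstract}

\maketitle

\section{Introduction and Main Result}

A \emph{projective plane} $\Pi$ of \emph{order} $n\geq 2$ is a $2$-$(v,n+1,1)$ design with $v=n^{2}+n+1$ points. Its blocks are called \emph{lines} and its automorphisms \emph{collineations}. A non-identity collineation is a \emph{perspectivity} if it fixes every point of some line, its \emph{axis}. It then fixes every line through a unique point, its \emph{centre}. A subplane of order $\sqrt{n}$ is a \emph{Baer subplane}, and a collineation group acting regularly on the points is a \emph{Singer group}. For a collineation, or a collineation group, $Y$ we denote by $\Fix(Y)$ the set of points and lines fixed by $Y$, and by $\fix(Y)$ the number of fixed points. The largest normal subgroup of odd order of a group $G$ is denoted by $O(G)$, and its Fitting subgroup by $F(G)$. All planes and groups are finite.

It is a long-standing conjecture that a projective plane with a point-transitive collineation group $G$ is Desarguesian. In 1959 this was proved by Ostrom and Wagner \cite{OW} when $G$ is $2$-transitive, and by Wagner \cite{Wa} when $G$ contains a perspectivity. Ott \cite{Ott} and Ho \cite{Ho2} reached the same conclusion for planes with two distinct cyclic, respectively abelian, Singer groups. Using the classification of the finite simple groups, Kantor \cite{Ka} showed that a point-primitive group of a non-Desarguesian plane is a regular or Frobenius group of prime degree.

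The best results known to us for an arbitrary transitive group $G$ of a non-Desarguesian plane are due to Gill. It is proved in \cite{G2} that $G$ has no components. It is proved in \cite{G3} that the Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion, and that $G/O(G)$ is isomorphic to $SL_{2}(5)$ or to $SL_{2}(5).2$ whenever $G$ is insoluble. Those two quotients were not excluded, and so the conjecture remained open for insoluble groups.

Here the insoluble case is settled, and generalized quaternion Sylow subgroups are excluded for soluble groups as well. The full statement is the following.

\begin{theorem}\label{main}
Let $G$ be a point-transitive collineation group of a projective plane $\Pi$ of order $n$, and let $S$ be a Sylow $2$-subgroup of $G$, of order $2^{a}$. Then one of the following holds:
\begin{enumerate}
\item $\Pi\cong PG_{2}(n)$ and $PSL_{3}(n)\trianglelefteq G\leq P\Gamma L_{3}(n)$.
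\item $G$ is soluble and contains no perspectivities. Moreover:
\begin{enumerate}
\item $S$ is cyclic, $n=m^{2^{a}}$ for some integer $m$, and $\Fix(S)$ is a subplane of order $m$.
\item $C_{G}(S)=S\times D$, where $D$ has odd order and acts faithfully and point-transitively on $\Fix(S)$.
\item $G=N:(S\times D)$, where $N$ is semiregular on the points and has order $(n^{2}+n+1)/(m^{2}+m+1)$. The group $N$ has a series of normal subgroups of $G$ whose factors are abelian of orders $m^{2^{i+1}}-m^{2^{i}}+1$, for $0\leq i<a$.
\item Each point and each line of $\Pi$ is fixed by exactly one Sylow $2$-subgroup of $G$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be a point-transitive collineation group of a projective plane $\Pi$ of order $n$. Then $\Pi$ is Desarguesian in each of the following cases:
\begin{enumerate}
\item $G$ is insoluble.
\item The Sylow $2$-subgroups of $G$ are not cyclic.
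\item Two distinct involutions of $G$ fix a common point.
\item For some $j$, the order of $G$ is divisible by $2^{j}$ and $n$ is not a $2^{j}$-th power.
\end{enumerate}
\end{corollary}

We do not prove the conjecture in full. Theorem \ref{main} leaves the groups described in (2), and these include the classical problem of the planes with a cyclic Singer group.

Our method has a parallel in Montinaro's classification of flag-transitive $2$-$(k^{2},k,\lambda)$ designs \cite{Mo}. There the primitive part of a number $q^{d}-1$ is treated separately from the rest of the group order. For a suitable primitive prime, a Sylow subgroup has a unique fixed point, so its normalizer lies in a point-stabilizer. This forces the whole primitive part, and in the main case a Singer cycle, into that stabilizer (\cite{Mo}, Lemma 6.1). In our setting $n=u^{2}$, and the role of the primitive part is played by the factor $\Phi_{6}(u)=u^{2}-u+1$ of $v$. Uniqueness of a fixed point again places a centralizer inside the point-stabilizers, and the whole of $\Phi_{6}(u)$ turns out to be the order of a normal subgroup which behaves like part of a Singer cycle. No theorem of \cite{Mo} is needed.

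Two ingredients have earlier sources. The count of conjugates of a Baer involution, and the study of $F(G)$ through the two factors of $v$, come from \cite{Ka}, \cite{G1} and \cite{G3}. For Singer groups, the decomposition induced by an involutory multiplier is studied in \cite{BBW} and \cite{Ho1}, and the arcs of Lemma \ref{arc} are those of \cite{FHT} when $\Pi$ is Desarguesian. What is new is that this decomposition exists without any regular subgroup being assumed, and that it rules out the quaternion case.

The argument runs as follows. By Wagner's theorem we may assume that every involution of $G$ fixes a Baer subplane. Proposition \ref{central} provides an involution $g$ which is central modulo $O(G)$. In Proposition \ref{singer} we show that $G=A:C_{G}(g)$, with $A$ abelian of order $u^{2}-u+1$. The $A$-orbits are arcs, and this yields Proposition \ref{kernel}: the group $C_{G}(g)/\langle g\rangle$ acts faithfully on $\Fix(g)$. Theorem \ref{main} then follows by induction on $n$.

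\section{Examples}

The first example shows that case (2) of Theorem \ref{main} occurs for every $a$. The second shows that Proposition \ref{kernel} depends on transitivity.

\begin{example}
Let $n=p^{k}$, with $p$ prime, and write $k=2^{a}k_{0}$ with $k_{0}$ odd. Identify the points of $PG_{2}(n)$ with the cyclic group $\Sigma=GF(n^{3})^{*}/GF(n)^{*}$. Let $\varphi$ be the collineation of order $3k$ induced by $x\mapsto x^{p}$, and let $G=\Sigma:\langle\varphi\rangle$. Then $G$ is as in Theorem \ref{main}(2), with $m=p^{k_{0}}$ and $S=\langle\varphi^{3k_{0}}\rangle$. The group $N$ is the subgroup of index $m^{2}+m+1$ in $\Sigma$, and $D$ is the normalizer of a Singer cycle in $P\Gamma L_{3}(m)$.
\end{example}

\begin{example}
The Hughes plane of order $9$ admits a group $S_{3}$, induced by the automorphisms of the nearfield of order $9$, which fixes a Baer subplane pointwise (see \cite{De}, Section 5.4). Hence, in a general plane, an involution need not generate the pointwise stabilizer of its Baer subplane.
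\end{example}

\section{Preliminary Reductions}

We begin with the known results used in the proof. Parts (1)--(3) of the next theorem can be found in \cite{De} or \cite{HP}, and part (4) is proved in \cite{Wa}.

\begin{theorem}\label{known}
Let $\Pi$ be a projective plane of order $n$.
\begin{enumerate}
\item \emph{(Baer)} If $g$ is an involutory collineation, then either $g$ is a perspectivity or $\Fix(g)$ is a Baer subplane.
\item \emph{(Bruck)} The order $m$ of a proper subplane satisfies $m^{2}\leq n$. In particular, a collineation fixing a Baer subplane pointwise and one further point is the identity.
\item A collineation fixes as many points as lines, and a collineation group has as many point-orbits as line-orbits.
\item \emph{(Wagner)} If a point-transitive collineation group $G$ contains a perspectivity, then $\Pi$ is Desarguesian and $G$ contains $PSL_{3}(n)$.
\end{enumerate}
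\end{theorem}

\begin{theorem}[Gill \cite{G3}]\label{gill}
If an insoluble collineation group $G$ is point-transitive on a non-Desarguesian projective plane, then $G/O(G)$ is isomorphic to $SL_{2}(5)$ or to $SL_{2}(5).2$.
\end{theorem}

Theorem \ref{gill} is the only place where the classification of the finite simple groups enters. We also use the solubility of groups of odd order \cite{FT}, and the following standard facts on coprime action. Part (3) is the Brauer--Wielandt formula \cite{Wi}.

\begin{lemma}\label{coprime}
Let a non-trivial $2$-group $Y$ act on a group $R$ of odd order.
\begin{enumerate}
\item If $R:Y$ acts on a set and $\Delta$ is a $Y$-invariant $R$-orbit, then $Y$ fixes some $\alpha\in\Delta$, and it fixes exactly $[C_{R}(Y):C_{R_{\alpha}}(Y)]$ points of $\Delta$.
\item If $|Y|=2$ and $H$ is a $Y$-invariant subgroup of $R$, then $[H:C_{H}(Y)]$ divides $[R:C_{R}(Y)]$.
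\item If $Y$ is elementary abelian, then $\prod_{y\in Y}|C_{R}(y)|=\left(|R|\cdot|C_{R}(Y)|\right)^{|Y|/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Glauberman's Lemma (\cite{Is}, Lemma 3.24).

In (2) and (3) the group $Y$ is elementary abelian. Since $R$ is soluble, it has a $Y$-invariant subnormal series with factors of prime order, and each element of $Y$ centralizes or inverts each factor. By \cite{Is}, Corollary 3.28, the order of the centralizer in $R$ of a subgroup of $Y$ is the product of the orders of the factors it centralizes. Intersecting the series with $H$ gives (2). A factor of order $p$ contributes $p^{|Y|}$ to both sides of (3) if $Y$ centralizes it, and $p^{|Y|/2}$ to both sides otherwise.
\end{proof}

In view of Theorem \ref{known}(4), we work from now on under the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{$G$ is a point-transitive collineation group of a projective plane $\Pi$ of order $n$, and $G$ contains no perspectivities.}
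\medskip

By Theorem \ref{known}(3), $G$ is also line-transitive. We write $O=O(G)$. The next lemma is a special case of a theorem of Camina and Praeger \cite{CP}, and we include a short proof.

\begin{lemma}\label{faithful}
A normal subgroup $M$ of $G$ acts faithfully on each of its point-orbits. If $M$ is abelian, then it is semiregular on the points and on the lines.
\end{lemma}

\begin{proof}
We may assume that $M\neq 1$, so that $M$ fixes no point and no line. For an $M$-orbit $\Omega$, let $M(\Omega)$ be the kernel of $M$ on $\Omega$. Since $G$ is transitive on points and on lines, these kernels have a common order $\kappa$ for the point-orbits and a common order $\kappa'$ for the line-orbits.

Suppose that a line $\ell$ contains two points of a point-orbit $\Delta$. Then so does every line of $\ell^{M}$, and hence $M(\Delta)\leq M(\ell^{M})$. Thus $\kappa\leq\kappa'$, and dually $\kappa'\leq\kappa$. Therefore
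\begin{equation}\label{kernels}
M(\Delta)=M(\ell^{M})\quad\text{whenever } |\ell\cap\Delta|\geq 2.
\end{equation}
Take such a pair $\Delta,\ell$, and let $x\in M(\Delta)$. If $x$ moves a point $\gamma$ of $\ell$, then $\ell$ contains the two points $\gamma,\gamma^{x}$ of $\gamma^{M}$. So $x\in M(\ell^{M})=M(\gamma^{M})$ by (\ref{kernels}), which is absurd. Hence $x$ fixes $\ell$ pointwise, and $x=1$ by (H).

An abelian group acting faithfully on an orbit is regular on it. So, if $M$ is abelian, its non-identity elements fix no points, and hence no lines by Theorem \ref{known}(3).
\end{proof}

\begin{lemma}\label{top}
The following hold:
\begin{enumerate}
\item Every prime divisor of $|F(G)|$ divides $v$. In particular, $F(G)=F(O)$.
\item Every non-abelian composition factor of $G$ is isomorphic to $A_{5}$.
\item If $|G|$ is even, then $G/O$ has a non-trivial normal elementary abelian $2$-subgroup.
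\end{enumerate}
\end{lemma}

\begin{proof}
If $O_{p}(G)\neq 1$, its point-orbits have a common length, which is a non-trivial power of $p$. Thus $p$ divides $v$. Since $v$ is odd, (1) follows.

Assume that $\Pi$ is Desarguesian. The involutions of $PGL_{3}(n)$ are perspectivities, so $G\cap PGL_{3}(n)$ has odd order, and $G$ is soluble. Hence, by Theorem \ref{gill}, in all cases either $G$ is soluble or $G/O$ is one of $SL_{2}(5)$ and $SL_{2}(5).2$. This gives (2). For (3), take a minimal normal subgroup of $G/O$ in the former case and the centre of $SL_{2}(5)$ in the latter.
\end{proof}

Throughout Sections \ref{sec-central} and \ref{sec-primitive} we assume that $|G|$ is even. Then $n=u^{2}$ by Theorem \ref{known}(1), and
\[
v=ef,\qquad\text{where}\quad e=u^{2}-u+1\quad\text{and}\quad f=u^{2}+u+1.
\]
The integers $e$ and $f$ are coprime, since they are odd, are coprime to $u$, and differ by $2u$. Every involution of $G$ fixes exactly $f$ points.

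\section{Reduction to the case $G=O(G)C_{G}(g)$}\label{sec-central}

In this section we find an involution which is central modulo $O$. For non-Desarguesian planes this can also be deduced from Gill's theorem on the Sylow $2$-subgroups, together with the Brauer--Suzuki theorem. We give a direct argument, which makes Theorem \ref{main} independent of the classification when $G$ is soluble. An upper bound for the number of fixed points of an elementary abelian $2$-group is obtained from Lemma \ref{coprime}(3), and is compared with a lower bound coming from a chain of subplanes.

\begin{proposition}\label{central}
There is an involution $g\in G$ such that $G=O\,C_{G}(g)$.
\end{proposition}

\begin{proof}
By Lemma \ref{top}(3) there is an elementary abelian $2$-subgroup $Z\neq 1$ with $OZ\trianglelefteq G$. The Frattini argument gives $G=O\,N_{G}(Z)$. So it suffices to derive a contradiction from $|Z|=2^{k}\geq 4$.

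\medskip
(i). \emph{We have $\fix(Z)\leq (f/e)\,e^{2/|Z|}$.}
\medskip

The point-orbits of $OZ$ have odd length, as this length divides $v$. Hence they are $O$-orbits. For such an orbit $\Delta$, let $\fix_{\Delta}$ count the fixed points lying in $\Delta$. Since $N_{G}(Z)$ permutes the $O$-orbits transitively, $\fix_{\Delta}(Z)/|\Delta|=\fix(Z)/v$.

Let $\alpha\in\Delta$ be fixed by $Z$. Apply Lemma \ref{coprime}(3) to $O$ and to $O_{\alpha}$, and divide the two equations. By Lemma \ref{coprime}(1) we obtain
\[
\prod_{z\in Z}\fix_{\Delta}(z)=\left(|\Delta|\cdot\fix_{\Delta}(Z)\right)^{|Z|/2},
\]
that is,
\begin{equation}\label{product}
\prod_{1\neq z\in Z}\frac{\fix_{\Delta}(z)}{|\Delta|}=\left(\frac{\fix(Z)}{v}\right)^{|Z|/2}.
\end{equation}
Consider the numbers $\fix_{\Delta}(z)/|\Delta|$, where $\Delta$ runs over the $O$-orbits and $1\neq z\in Z$. Their arithmetic mean is $f/v=1/e$. By (\ref{product}) their geometric mean is $(\fix(Z)/v)^{|Z|/(2|Z|-2)}$. Thus $\fix(Z)\leq v\,e^{-2+2/|Z|}$, which is (i).

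\medskip
(ii). \emph{$\Fix(Z)$ is a subplane, and its order $m$ satisfies $m^{|Z|}\geq n$.}
\medskip

We have $O\neq 1$, since otherwise $Z\leq F(G)$, contrary to Lemma \ref{top}(1). Let $B$ be a minimal normal subgroup of $G$ contained in $O$. Then $B$ is elementary abelian of odd order, and it is semiregular by Lemma \ref{faithful}. The elements of $Z$ have a common eigenvector in $B$, with eigenvalues $\pm 1$. So $Z$ has a subgroup $Y$ of index $2$ such that $B_{0}=C_{B}(Y)\neq 1$. Choose a chain
\[
1=Y_{0}<Y_{1}<\dots<Y_{k-1}=Y<Y_{k}=Z .
\]
We show by induction on $i$ that $\Fix(Y_{i})$ is a subplane of order at least $n^{1/2^{i}}$. This is clear for $i=0$. Assume it for some $i<k$, and let $z\in Y_{i+1}\setminus Y_{i}$. Both $z$ and $B_{0}$ act on $\Fix(Y_{i})$, and $z$ normalizes $B_{0}$.

Suppose that $z$ induces a perspectivity on $\Fix(Y_{i})$, and let $1\neq b\in B_{0}$. The element $zz^{b}$ of $B_{0}$ fixes a point common to the axes of $z$ and $z^{b}$, so it is trivial. Then $b$ commutes with $z$ and fixes its centre, a contradiction. Therefore, by Theorem \ref{known}(1), $\Fix(Y_{i+1})$ is either $\Fix(Y_{i})$ or a Baer subplane of it. This proves (ii).

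\medskip
As $|Z|\geq 4$, (i) gives $\fix(Z)<f$. So $\Fix(Z)$ is a proper subplane of $\Fix(z)$ for $1\neq z\in Z$, and $u\geq m^{2}$ by Theorem \ref{known}(2). On the other hand, $e<n\leq m^{|Z|}$ by (ii), and $f/e=1+2u/e<1+2/(u-1)$. Hence (i) yields
\[
m^{2}+m+1<\left(1+\frac{2}{u-1}\right)m^{2}.
\]
It follows that $(m+1)(m^{2}-1)\leq(m+1)(u-1)<2m^{2}$, which is false for every $m\geq 2$.
\end{proof}

\section{A normal subgroup of order $\Phi_{6}(u)$}\label{sec-primitive}

From now on $g$ is an involution as in Proposition \ref{central}. We set
\[
C=C_{G}(g),\qquad \Pi_{0}=\Fix(g),\qquad K=g^{G}.
\]
The goal of this section is to prove that $C/\langle g\rangle$ acts faithfully and point-transitively on $\Pi_{0}$. We first determine the action of $g$ on $F(G)$, treating the primes dividing $e$ and those dividing $f$ separately. This produces a normal subgroup $A$ of order $e$. We then examine how a line of $\Pi_{0}$ meets the $A$-orbits.

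Since $G=OC$, we have $K=g^{O}$. By Sylow's theorem, $K$ is the set of all involutions of $O\langle g\rangle$. For the same reason,
\begin{equation}\label{class}
K\cap H=g^{H\cap O}\qquad\text{for every subgroup } H \text{ of } G \text{ containing } g .
\end{equation}
In particular, $|K\cap H|$ divides $|K|$ by Lemma \ref{coprime}(2). Let $\alpha$ be a point of $\Pi_{0}$. Counting the pairs consisting of an element of $K$ and one of its fixed points, we get $|K|f=v|K\cap G_{\alpha}|$, that is,
\begin{equation}\label{ratio}
|K|=e\,|K\cap G_{\alpha}|.
\end{equation}

\begin{lemma}\label{primes}
Let $p$ be a prime such that $P=O_{p}(G)\neq 1$. Then one of the following holds:
\begin{enumerate}
\item $p\mid f$ and $g$ centralizes $P$.
\item $p\mid e$, the group $P$ is abelian, and $g$ inverts each of its elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{top}(1), $p$ is odd and divides exactly one of $e$ and $f$. Let $\alpha$ be any point of $\Pi_{0}$, let $\Delta=\alpha^{P}$, and let $c$ be the number of points of $\Delta$ fixed by $g$. Both $|\Delta|$ and $c$ are powers of $p$, the latter by Lemma \ref{coprime}(1).

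The setwise stabilizer $G_{\Delta}$ contains $G_{\alpha}$ and is transitive on $\Delta$. By (\ref{class}), $K\cap G_{\Delta}$ is a single conjugacy class of $G_{\Delta}$. Counting the fixed points of its elements in $\Delta$ gives
\begin{equation}\label{local}
\frac{|\Delta|}{c}=\frac{|K\cap G_{\Delta}|}{|K\cap G_{\alpha}|}.
\end{equation}
Since $|K\cap G_{\Delta}|$ divides $|K|$, it follows from (\ref{ratio}) that $|\Delta|/c$ divides $e$. Moreover, $G$ is transitive on the points and on the $P$-orbits, so (\ref{local}) shows that $c$ does not depend on $\alpha$. Hence $c$ divides $f$, the number of points of $\Pi_{0}$.

Assume that $p\mid f$. Then $|\Delta|/c=1$, so $g$ fixes $\Delta$ pointwise. The subgroup $[P,g]$ of $P$ then acts trivially on $\Delta$, and it is trivial by Lemma \ref{faithful}. This is (1).

Assume that $p\mid e$. Then $c=1$, so each point $\alpha$ of $\Pi_{0}$ is the unique fixed point of $g$ in $\alpha^{P}$. Hence $C_{P}(g)\leq G_{\alpha}$ for each such $\alpha$. Let $\ell$ be a line of $\Pi_{0}$. By Theorem \ref{known}(2), $C_{P}(g)$ is semiregular on the $u^{2}-u=e-1$ points of $\ell$ outside $\Pi_{0}$. As $p$ does not divide $e-1$, we have $C_{P}(g)=1$. An involutory automorphism without non-trivial fixed elements inverts the whole group, which is therefore abelian. This is (2).
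\end{proof}

Let $A$ be the product of the subgroups $O_{p}(G)$ with $p\mid e$. By Lemmas \ref{primes} and \ref{faithful}, $A$ is an abelian normal subgroup of $G$, it is inverted by $g$, and it is semiregular on the points and on the lines. The next result shows that it accounts for the whole of $e$.

\begin{proposition}\label{singer}
The following hold:
\begin{enumerate}
\item $|A|=e$, $K=gA$ and $G=A:C$.
\item Each point-orbit of $A$ contains exactly one point of $\Pi_{0}$, and $C$ is point-transitive on $\Pi_{0}$.
\item $G$ has no subgroups isomorphic to $Z_{2}\times Z_{2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=F(G)=A\times F_{0}$, where $F_{0}$ is the product of the subgroups $O_{p}(G)$ with $p\mid f$. By Lemma \ref{primes}, $g$ inverts $A$ and centralizes $F_{0}$. Hence the automorphism of $F$ induced by $g$ commutes with all those induced by $G$. Thus $[O,g]\leq C_{O}(F)$. Also $C_{O}(F)\leq F$, since $O$ is soluble and $F=F(O)$. Therefore $K=g^{O}$ is contained in $F\langle g\rangle$, and (\ref{class}) gives
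\[
K=g^{F}=g^{A}=gA .
\]
So $G=AC$, and $A\cap C=1$. If $\alpha$ is a point of $\Pi_{0}$, then $K\cap G_{\alpha}=\{g\}$, because $A$ is semiregular. Now (\ref{ratio}) yields $|A|=|K|=e$, and (1) is proved.

The group $A$ has $v/e=f$ point-orbits. If $\alpha$ is a point of $\Pi_{0}$ and $x\in A$, then $g$ maps $\alpha^{x}$ to $\alpha^{x^{-1}}$. So each $A$-orbit contains at most one, and hence exactly one, of the $f$ points of $\Pi_{0}$. Since $G=AC$, the group $C$ permutes the $A$-orbits transitively. This gives (2).

Finally, let $t$ be any involution of $G$. Then $C_{A}(t)$ is semiregular on the $f$ points of $\Fix(t)$, and its order divides $e$. Hence $C_{A}(t)=1$ and $t$ inverts $A$. So the product of two involutions centralizes $A$, and it cannot be an involution since $A\neq 1$. This proves (3).
\end{proof}

\begin{lemma}\label{arc}
A line of $\Pi$ meets each point-orbit of $A$ in at most two points.
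\end{lemma}

\begin{proof}
By Proposition \ref{singer}(2), the orbit is $\alpha^{A}$ for some point $\alpha$ of $\Pi_{0}$. Suppose that a line $\ell$ contains $\alpha^{x}$, $\alpha^{y}$ and $\alpha^{z}$, where $x,y,z$ are distinct elements of $A$.

The collineation $gxy$ maps $\alpha^{w}$ to $\alpha^{w^{-1}xy}$ for each $w\in A$. It interchanges $\alpha^{x}$ and $\alpha^{y}$, so it fixes $\ell$. Hence $\ell$ also contains $\alpha^{d}$, where $d=z^{-1}xy$. Note that $d\neq x$, as $y\neq z$. Now $x^{-1}z$ maps the two points $\alpha^{x}$ and $\alpha^{d}$ of $\ell$ to the points $\alpha^{z}$ and $\alpha^{y}$ of $\ell$. Thus the non-identity element $x^{-1}z$ of $A$ fixes $\ell$, whereas $A$ is semiregular on the lines.
\end{proof}

\begin{proposition}\label{kernel}
The kernel of the action of $C$ on $\Pi_{0}$ is $\langle g\rangle$.
\end{proposition}

\begin{proof}
Let $h\in C$ fix $\Pi_{0}$ pointwise, and let $\alpha$ be a point of $\Pi_{0}$. For $1\neq x\in A$, let $\ell$ be the line joining $\alpha^{x}$ and $\alpha^{x^{-1}}$. These points are interchanged by $g$, so $\ell$ is a line of $\Pi_{0}$, and $h$ fixes it. Hence $\ell$ contains $(\alpha^{x})^{h}=\alpha^{x^{h}}$. By Lemma \ref{arc}, $x^{h}$ is either $x$ or $x^{-1}$.

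Therefore $A$ is the union of its subgroups $C_{A}(h)$ and $C_{A}(gh)$. No group is the union of two proper subgroups, so one of $h$ and $gh$ centralizes $A$. That element fixes every point of $\Pi_{0}$ and every point of $\alpha^{A}$, and it is the identity by Theorem \ref{known}(2). Thus $h\in\langle g\rangle$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to combine the results above. The group $C/\langle g\rangle$ is shown to satisfy (H) on $\Pi_{0}$, and its structure, known by induction, is lifted to $G$.

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ contains a perspectivity, then (1) holds by Theorem \ref{known}(4). So we assume (H), and we prove (2) by induction on $n$. If $|G|$ is odd, then $G$ is soluble and (2) holds with $m=n$, $N=1$ and $D=G$.

Assume that $|G|$ is even, and keep the notation of Section \ref{sec-primitive}. Since $[G:C]=e$ is odd, we may take $S\leq C$, and then $g\in S$. Bars will denote images in $\overline{C}=C/\langle g\rangle$. By Propositions \ref{singer}(2) and \ref{kernel}, $\overline{C}$ is a point-transitive collineation group of the plane $\Pi_{0}$ of order $u$.

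Suppose that $\overline{C}$ contains a perspectivity of $\Pi_{0}$. Then $PSL_{3}(u)\trianglelefteq\overline{C}$ by Theorem \ref{known}(4). As $\overline{C}\cong G/A\langle g\rangle$, the simple group $PSL_{3}(u)$ is a composition factor of $G$, contrary to Lemma \ref{top}(2). Hence $\Pi_{0}$ and $\overline{C}$ satisfy (H), and by induction (2) holds for them. In particular $\overline{C}$ is soluble, and so is $G$.

\emph{Assertion (a).} The group $\overline{S}$ is cyclic of order $2^{a-1}$ and $g$ is central in $S$, so $S$ is abelian. By Proposition \ref{singer}(3), $S$ is cyclic. Moreover, $\Fix(S)$ is the fixed structure of $\overline{S}$ in $\Pi_{0}$. This is a subplane of order $m$ with $u=m^{2^{a-1}}$, and hence $n=m^{2^{a}}$.

\emph{Assertion (b).} By induction $C_{\overline{C}}(\overline{S})=\overline{S}\times D_{1}$, where $D_{1}$ has odd order and is faithful and point-transitive on $\Fix(S)$. Let $H$ be the preimage of this group in $C$. Then $S$ is a normal Sylow $2$-subgroup of $H$. Since $\mathrm{Aut}(S)$ is a $2$-group, the Schur--Zassenhaus theorem gives $H=S\times D$, where $D$ maps isomorphically onto $D_{1}$. Clearly $C_{G}(S)\leq C$ and $C_{G}(S)$ maps into $C_{\overline{C}}(\overline{S})$. So $C_{G}(S)=H$, and (b) follows.

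\emph{Assertion (c).} By induction $\overline{C}=N_{1}:\overline{H}$, where $N_{1}$ is semiregular on the points of $\Pi_{0}$ and has odd order $f/(m^{2}+m+1)$. Each normal subgroup of odd order of $\overline{C}$ is the isomorphic image of a unique normal subgroup of odd order of $C$. Let $N_{0}$ correspond to $N_{1}$ in this way, and set $N=AN_{0}$. Then $C=N_{0}:H$ and $G=N:H$, and $|N|=v/(m^{2}+m+1)$. The series of $N_{1}$ lifts to a series of $N/A$. It is completed by $A$, which is abelian of order $e=m^{2^{a}}-m^{2^{a-1}}+1$.

Suppose that $xy$ fixes a point, where $x\in A$ and $y\in N_{0}$. Then $y$ preserves the $A$-orbit of that point, and hence fixes the unique point of $\Pi_{0}$ in this orbit. Thus $y=1$, and then $x=1$. So $N$ is semiregular on the points.

\emph{Assertion (d).} We have $N_{G}(S)=C_{G}(S)$, because $S$ is a cyclic Sylow $2$-subgroup. So $G$ has exactly $|N|$ Sylow $2$-subgroups, each fixing $m^{2}+m+1$ points and as many lines. Since $v$ is odd, every point and every line is fixed by at least one of them. Since $|N|(m^{2}+m+1)=v$, it is fixed by exactly one.
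\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to check that each of the four conditions is incompatible with Theorem \ref{main}(2). This is immediate for (1), (2) and (4). For (3), assertions (a) and (d) show that a point-stabilizer has a unique Sylow $2$-subgroup, which is cyclic. Hence it contains at most one involution.
\end{proof}

\end{document}
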